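\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Weighted Poincar\'e inequalities with a sharp remainder\\ and Stein kernels in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu$ be a probability measure on $\R^d$ with a finite first moment and a density that is positive on a convex support. Without any regularity assumption, we construct an explicit positive definite Stein kernel $\tau$ for which
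\[
\var(f(X))+\frac1d\Big(\inf_{\ell\text{ affine}}\E|f(X)-\ell(X)|\Big)^2\le \E\ip{\tau(X)\nabla f(X)}{\nabla f(X)} .
\]
For $d=1$, this adds a remainder to Saumard's weighted Poincar\'e inequality, with the same weight. In every dimension, the constant $1/d$ is the best possible over all choices of Stein kernel. The $L_1$ distance cannot be replaced by an $L_q$ distance with $q>1$, and convexity of the support cannot be weakened to connectedness. For log-concave measures we construct a second kernel, by stochastic localization, for which the remainder is the squared $L_2$ distance to affine functions with the dimension-free constant $1/7$.
\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\R^d$ with law $\nu$ and mean $\mu$. A \emph{Stein kernel} for $\nu$ is a locally $\nu$-integrable field $\tau$ of $d\times d$ matrices such that
\begin{equation}\label{stein}
\E[(X-\mu)\varphi(X)]=\E[\tau(X)\nabla\varphi(X)]\qquad\text{for all }\varphi\in C_c^\infty(\R^d).
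\end{equation}
When $d=1$ and $\nu$ has a density $p$ that is positive on an interval and zero elsewhere, the canonical Stein kernel is
\begin{equation}\label{tau1}
\tau_\nu(x)=\frac1{p(x)}\int_x^\infty (y-\mu)p(y)\,dy .
\end{equation}
Saumard \cite[Theorem 6]{Sau} proved that, for every absolutely continuous $f\in L_2(\nu)$,
\begin{equation}\label{sau}
\var(f(X))\le \E\big[\tau_\nu(X)f'(X)^2\big].
\end{equation}
This belongs to a line of variance bounds going back to Cacoullos \cite{Cac} and Klaassen \cite{Kla}. See also \cite{ERS}, and \cite{AP} for refinements in the Pearson family.

In higher dimension a measure has many Stein kernels. Courtade, Fathi and Pananjady \cite{CFP} obtain one from a Poincar\'e-type assumption, but it is not known to be positive. Fathi \cite{Fat} considers the moment map of a centered $\nu$, that is, the convex function $\phi$ whose gradient pushes $e^{-\phi}dx$ forward to $\nu$. Assuming that $\phi$ is finite and $C^2$ on $\R^d$, he shows that $\Hess\phi\circ(\nabla\phi)^{-1}$ is a Stein kernel satisfying
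\begin{equation}\label{fathi}
\var(f(X))\le \E\ip{\tau(X)\nabla f(X)}{\nabla f(X)} .
\end{equation}
Under the same smoothness assumption, Cui, Tong and Zahm \cite{CTZ} deduce that this kernel is an optimal metric for preconditioning Langevin dynamics.

When $\nu$ has a second moment, affine functions give equality in these inequalities. One therefore expects the deficit to control
\[
D_q(f)=\inf_{\ell\text{ affine}}\|f-\ell\|_{L_q(\nu)} .
\]
The closest result we know of is due to Machado and Ramos \cite[Theorem 1.1]{MR}. They bound the $L_1$ distance to the extremals of the Brascamp--Lieb inequality \cite{BL} by $C_d$ times the square root of the deficit. The constant $C_d$ depends only on the dimension and is not made explicit. Since (\ref{fathi}) is the Brascamp--Lieb inequality for $e^{-\phi}$ after a change of variables, this gives a remainder $C_d^{-2}D_1(f)^2$ for Fathi's kernel. They also show that no such estimate, uniform in the potential, holds in $L_q$ for $q>1$. B\"or\"oczky, Qiu and Roberto \cite{BQR} obtain an $L_2$ estimate under an additional functional inequality.

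Our main result, Theorem \ref{main}, removes the regularity assumption and determines the optimal remainder. If $\nu$ has a finite first moment and a density that is positive on a convex support, we exhibit a Stein kernel such that
\begin{equation}\label{intro}
\var(f(X))+\frac1d\,D_1(f)^2\le \E\ip{\tau(X)\nabla f(X)}{\nabla f(X)} .
\end{equation}
For $d=1$ the kernel is (\ref{tau1}), so that (\ref{sau}) improves to
\[
\var(f(X))+\Big(\inf_{a,b\in\R}\E|f(X)-a-bX|\Big)^2\le \E\big[\tau_\nu(X)f'(X)^2\big].
\]
We then show that, whichever Stein kernel is chosen, $1/d$ cannot be increased and $D_1$ cannot be replaced by $D_q$ with $q>1$. We also show that every bounded open set with a non-convex closure carries a density for which no Stein kernel satisfies even (\ref{fathi}).

For log-concave measures the dependence on the dimension disappears. Theorem \ref{logconcave} provides a Stein kernel $\hat\tau$ with
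\[
\var(f(X))+\frac17\,D_2(f)^2\le \E\ip{\hat\tau(X)\nabla f(X)}{\nabla f(X)} .
\]
We do not claim that $1/7$ is optimal: the best constant lies in $[1/7,3/5]$.

The proof of (\ref{intro}) is elementary. We write the variance plus a remainder as the energy of a nonnegative measure on pairs of points, and then spread each pair over the segment it spans. Interpolation along segments is borrowed from the zero bias construction of Goldstein and Reinert \cite{GR}. The measure on pairs is built from an affine normalization of $\nu$ in the manner of Lewis \cite{Lew}. The log-concave result uses Eldan's stochastic localization \cite{Eld} and Letwin's variance bound for quadratic forms \cite{Let}.

Section \ref{sec2} contains the covariance identities and the construction of the kernel. Section \ref{sec3} gives the weighted Poincar\'e inequality, its optimality, and a weighted Cheeger inequality. Log-concave measures are treated in Section \ref{sec4}.

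\section{Covariance identities and a Stein kernel in $\R^d$}\label{sec2}

Throughout, $|\cdot|$ denotes the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix. Symmetric matrices are ordered as quadratic forms. We write $\E[f]$ and $\var(f)$ for the mean and variance of $f(X)$. Our standing assumption is the following.

\medskip
\noindent\textbf{(H)} $\E|X|<\infty$, and $\nu$ has a density $p$ that is positive almost everywhere on an open convex set $\Omega$ and vanishes outside $\Omega$.

\medskip
For $d=1$ this is the setting in which formula (\ref{tau1}) makes sense. We begin with a version of Lewis's lemma \cite{Lew} that includes a choice of center.

\begin{lemma}\label{lewis}
Under (H), there are $m\in\Omega$ and an invertible matrix $A$ such that the functions $\rho(x)=|A(x-m)|$ and $u(x)=A(x-m)/\rho(x)$ satisfy
\begin{equation}\label{position}
\E[u]=0,\qquad \E[\rho\,uu^T]=I_d,\qquad \E[\rho]=d .
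\end{equation}
\end{lemma}

\begin{proof}
Consider $\Psi(T)=\E|T(X)|-\log\det A$ on affine maps $T(x)=Ax-b$ with $\det A>0$. As $\nu$ is not carried by a hyperplane, $T\mapsto\E|T(X)|$ is a norm on the space of affine maps. Hence the sublevel sets of $\Psi$ are compact, and $\Psi$ has a minimizer $T(x)=A(x-m)$.

Since $T(X)\neq0$ almost surely, dominated convergence allows us to differentiate the function $\varepsilon\mapsto\Psi((I_d+\varepsilon H)T+\varepsilon\beta)$ at $0$. This gives
\[
\E\ip{u}{\rho Hu+\beta}=\tr H
\]
for every matrix $H$ and every vector $\beta$. The first two identities follow, and the third is the trace of the second. If $m\notin\Omega$, there is $\theta$ with $\ip{\theta}{A(x-m)}>0$ for all $x\in\Omega$, which contradicts $\E[u]=0$.
\end{proof}

We fix such a pair $(m,A)$ and set $u(m)=0$. For $d=1$, the point $m$ is the median and $\rho(x)=|x-m|/\E|X-m|$. Define a measure on $\Omega\times\Omega$ by
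\begin{equation}\label{J}
J(dx,dy)=\frac{1+\ip{u(x)}{u(y)}}2\,\nu(dx)\nu(dy)+\delta_m(dx)\,\frac{\nu(dy)}{\rho(y)} .
\end{equation}
It is nonnegative because $|u|\le1$. Moreover $\int|y-x|\,dJ<\infty$, because $|y-m|/\rho(y)$ is bounded. For a Borel function $f$ on $\Omega$, put
\[
\mathcal R(f)=\inf_{\theta\in\R^d}\E\left[\frac{\big(f(X)-f(m)-\ip{\theta}{X-m}\big)^2}{\rho(X)}\right]\in[0,\infty].
\]

\begin{proposition}\label{identities}
Assume (H) and let $f$ be a Borel function on $\Omega$. If $\E[(1+|X|)|f(X)|]<\infty$, then
\begin{equation}\label{idlin}
\int (y-x)\big(f(y)-f(x)\big)\,dJ=\E[(X-\mu)f(X)] .
\end{equation}
If $f\in L_2(\nu)$, then
\begin{equation}\label{idquad}
\int \big(f(y)-f(x)\big)^2dJ=\var(f)+\mathcal R(f).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $f$, $g$ and $fg$ are $\nu$-integrable. Expanding the product and using $\E[u]=0$, we get
\begin{multline}\label{bilinear}
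\int \big(f(y)-f(x)\big)\big(g(y)-g(x)\big)dJ\\
=\cov(f,g)-\ip{\E[uf]}{\E[ug]}+\E\left[\frac{(f-f(m))(g-g(m))}{\rho}\right],
\end{multline}
provided that the last integrand is integrable or nonnegative.

Take $g(x)=\ip{\theta}{A(x-m)}=\rho(x)\ip{\theta}{u(x)}$. By (\ref{position}), $\E[ug]=\theta$ and the last expectation equals $\ip{\theta}{\E[uf]}$. The last two terms of (\ref{bilinear}) thus cancel. As $A$ is invertible, this proves (\ref{idlin}).

Next, (\ref{position}) also gives
\[
\E\left[\frac{(f-f(m)-\rho\ip{\theta}{u})^2}{\rho}\right]
=\E\left[\frac{(f-f(m))^2}{\rho}\right]-2\ip{\theta}{\E[uf]}+|\theta|^2 .
\]
Minimizing in $\theta$ shows that $\mathcal R(f)=\E[(f-f(m))^2/\rho]-|\E[uf]|^2$. So (\ref{idquad}) is (\ref{bilinear}) with $g=f$.
\end{proof}

We now spread $J$ over segments. For $z\neq m$, let
\begin{align*}
S_1(z)&=\int_0^1\!\!\int_{\R^d} hh^T\,\frac{1+\ip{u(z-th)}{u(z+(1-t)h)}}{2}\;p(z-th)\,p(z+(1-t)h)\,dh\,dt,\\
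S_2(z)&=\frac{(z-m)(z-m)^T}{\rho(z)}\,k(z),\qquad k(z)=\int_1^\infty s^{d-1}p\big(m+s(z-m)\big)\,ds ,
\end{align*}
and define, almost everywhere on $\Omega$,
\begin{equation}\label{tau}
\tau(z)=\frac{S_1(z)+S_2(z)}{p(z)} .
\end{equation}

\begin{proposition}\label{kernel}
Under (H), $\tau$ is a Stein kernel for $\nu$, and it is symmetric and positive definite $\nu$-almost everywhere. For every Borel vector field $w$ on $\Omega$,
\begin{equation}\label{segments}
\E\ip{\tau w}{w}=\int\!\!\int_0^1\ip{y-x}{w(x+t(y-x))}^2\,dt\,J(dx,dy).
\end{equation}
If $\E|X|^2<\infty$, then $\E[\tau]=\cov(X)$. If $d=1$, then $\tau=\tau_\nu$ almost everywhere.
\end{proposition}

\begin{proof}
Let $\sigma$ be the image of the matrix-valued measure $(y-x)(y-x)^T\,dt\,J(dx,dy)$ under the map $(t,x,y)\mapsto x+t(y-x)$, where $t\in[0,1]$. This path spends a time at most $2R/|y-x|$ in a ball of radius $R$. The trace of $\sigma$ therefore gives that ball a mass at most $2R\int|y-x|\,dJ$, so $\sigma$ is locally finite.

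In the first term of (\ref{J}), we change variables to $z=x+t(y-x)$ and $h=y-x$, with Jacobian one. This gives the density $S_1$. In the second term, we put $s=1/t$ and $y=m+s(z-m)$. Then $dy=s^d\,dz$, $|dt|=s^{-2}ds$ and $\rho(y)=s\rho(z)$, which gives the density $S_2$. Since $\Omega$ is convex and contains $m$, the measure $\sigma$ is carried by $\Omega$, where $p>0$ almost everywhere. Hence $\sigma=\tau\nu$, and (\ref{segments}) follows.

For $\varphi\in C_c^\infty(\R^d)$, the fundamental theorem of calculus and (\ref{idlin}) give
\[
\E[\tau\nabla\varphi]=\int (y-x)\big(\varphi(y)-\varphi(x)\big)\,dJ=\E[(X-\mu)\varphi(X)] .
\]
If $\E|X|^2<\infty$, then (\ref{idlin}) applied to the coordinates gives $\E[\tau]=\int(y-x)(y-x)^TdJ=\cov(X)$.

For $z\in\Omega\setminus\{m\}$, the scalar factor in the integrand of $S_1(z)$ is positive for almost every $(t,h)$ with $|h|$ small. So $\tau$ is positive definite.

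Finally, if $d=1$, the density of $\sigma$ at almost every $z$ is $\int(y-x)(\mathbf 1_{y>z}-\mathbf 1_{x>z})\,dJ$. By (\ref{idlin}), this equals $\E[(X-\mu)\mathbf 1_{X>z}]=\tau_\nu(z)p(z)$.
\end{proof}

\section{Weighted functional inequalities}\label{sec3}

We call $f$ \emph{admissible} if it is continuous on $\Omega$ and belongs to $W^{1,1}_{\rm loc}(\Omega)$. This class contains the locally Lipschitz functions. For $d=1$ it is the class of locally absolutely continuous functions.

\subsection{A weighted Poincar\'e inequality with a remainder}

\begin{theorem}\label{main}
Let $d\ge1$, assume (H), and let $\tau$ be the Stein kernel (\ref{tau}). Then, for every admissible $f\in L_2(\nu)$,
\begin{equation}\label{mainineq}
\var(f)+\frac1d\,D_1(f)^2\;\le\;\var(f)+\mathcal R(f)\;\le\;\E\ip{\tau\nabla f}{\nabla f}.
\end{equation}
\end{theorem}

In particular, equality in (\ref{fathi}) forces $f$ to be affine. If $\E|X|^2<\infty$, then $\E[\tau]=\cov(X)$, so $\tau$ solves the optimal metric problem of \cite{CTZ} with constant one, without any smoothness assumption.

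\medskip
\begin{proof}
A continuous function in $W^{1,1}_{\rm loc}(\Omega)$ is locally absolutely continuous on almost every line of any given direction. By passing to polar coordinates, the same holds on almost every open ray issued from $m$. In both cases the derivative is the corresponding component of $\nabla f$. Using also the continuity of $f$ at $m$, we obtain, for $J$-almost every $(x,y)$,
\begin{equation}\label{acl}
|f(y)-f(x)|\le\int_0^1\big|\ip{y-x}{\nabla f(x+t(y-x))}\big|\,dt .
\end{equation}
Square this inequality, apply Jensen's inequality in $t$, and integrate against $J$. By (\ref{idquad}) and (\ref{segments}), the result is the second inequality in (\ref{mainineq}).

For the first one, let $r=f-f(m)-\ip{\theta}{\cdot-m}$. The Cauchy--Schwarz inequality and (\ref{position}) give
\[
D_1(f)^2\le(\E|r|)^2\le\E[\rho]\,\E[r^2/\rho]=d\,\E[r^2/\rho].
\]
It remains to take the infimum over $\theta$.
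\end{proof}

For $d=1$, the second inequality in (\ref{mainineq}) reads
\[
\var(f)+\E|X-m|\;\inf_{\theta\in\R}\E\left[\frac{(f(X)-f(m)-\theta(X-m))^2}{|X-m|}\right]\le\E\big[\tau_\nu(X)f'(X)^2\big].
\]
Whenever $\E X^2<\infty$, this is an equality for $f(x)=|x-m|$ as well as for affine functions. Indeed, $J$ does not charge pairs lying strictly on opposite sides of $m$.

We also obtain the sharp constant in the one-dimensional case of the theorem of Machado and Ramos.

\begin{corollary}\label{corBL}
Let $\phi\in C^2(\R)$ satisfy $\phi''>0$, and let $Y$ have probability density $e^{-\phi}$. For every locally absolutely continuous $g$ with $\E g(Y)^2<\infty$,
\[
\var(g(Y))+\Big(\inf_{a,b\in\R}\E|g(Y)-a-b\phi'(Y)|\Big)^2\le\E\left[\frac{g'(Y)^2}{\phi''(Y)}\right].
\]
The coefficient $1$ of the second term cannot be increased uniformly in $\phi$.
\end{corollary}

\begin{proof}
The variable $X=\phi'(Y)$ is integrable and centered, and its density satisfies $p(\phi'(y))=e^{-\phi(y)}/\phi''(y)$. By (\ref{tau1}), $\tau_\nu(\phi'(y))=\phi''(y)$. We conclude by applying Theorem \ref{main} to $f=g\circ(\phi')^{-1}$.

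Conversely, every centered density that is continuous and positive on a bounded interval arises in this way. To see it, set $y(x)=\int_0^x dt/\tau_\nu(t)$ and $\phi(y(x))=-\log(\tau_\nu p)(x)$. Then $\phi'(y(x))=x$. The range of $y$ is $\R$, because $\int_0^xt\,dt/\tau_\nu(t)=-\log(\tau_\nu p)(x)+\text{const}$ tends to infinity at both ends of the interval. Sharpness thus follows from Theorem \ref{optimal} below.
\end{proof}

\begin{remark}
\upshape The density is needed only to turn $\sigma$ into a function. Let $\nu$ be any probability measure with a finite first moment that is not carried by a hyperplane. If $\nu(\{m\})>0$, one-sided derivatives in the proof of Lemma \ref{lewis} give $|\E[u\mathbf 1_{X\ne m}]|\le\nu(\{m\})$. We can then choose $u(m)$ in the unit ball so that (\ref{position}) holds. If the point $y=m$ is omitted from the second term of (\ref{J}), and the event $X=m$ from $\mathcal R$, Proposition \ref{identities} is unchanged. Hence (\ref{stein}), and (\ref{mainineq}) for $f\in C^1(\R^d)\cap L_2(\nu)$, hold with $\tau\nu$ replaced by the positive semidefinite measure $\sigma$.
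\end{remark}

\subsection{Optimality}

The next theorem shows that no choice of Stein kernel does better than (\ref{tau}).

\begin{theorem}\label{optimal}
Let $d\ge1$, $q\in[1,\infty)$ and $c>0$, and suppose that $q>1$ or $c>1/d$. Then there is a centered measure $\nu$ on the cube $(-2,2)^d$, with a smooth density lying between two positive constants, that has the following property. For every Stein kernel $\tau$ of $\nu$, some Lipschitz function $f$ satisfies
\[
\var(f)+c\,D_q(f)^2>\E\ip{\tau\nabla f}{\nabla f}.
\]
\end{theorem}

These measures have smooth moment maps \cite[Theorem 2.2]{Fat}, so the theorem covers Fathi's kernel. It follows that the constant of \cite{MR} satisfies $C_d\ge\sqrt d$. For $d\geq2$, we do not know whether Fathi's kernel attains the constant $1/d$.

\medskip
\begin{proof}
Fix $a\in(0,1/2]$ and $\eta\in(0,1)$. Let $X_0$ have law
\[
(1-a)\delta_0+\frac a{2d}\sum_{i=1}^d(\delta_{e_i}+\delta_{-e_i}).
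\]
Let $Z$ be independent of $X_0$, with a smooth even density supported in the ball of radius $\eta$. We take for $\nu$ the mixture of the law of $X_0+Z$, with weight $1-\eta$, and of the uniform law on $(-2,2)^d$, with weight $\eta$. For $\varepsilon\in\{-1,1\}^d$, set $f_\varepsilon(x)=\sum_i\varepsilon_i|x_i|$.

Let $\tau$ be a Stein kernel of $\nu$. Testing (\ref{stein}) on functions that agree with the coordinates near the cube gives $\E\tr\tau=\E|X|^2$. Averaging over $\varepsilon$ removes the cross terms, so that
\begin{equation}\label{average}
2^{-d}\sum_\varepsilon\Big(\E\ip{\tau\nabla f_\varepsilon}{\nabla f_\varepsilon}-\var(f_\varepsilon)\Big)
=\E\tr\tau-\sum_{i}\var(|X_i|)=\sum_{i}(\E|X_i|)^2 .
\end{equation}
The right-hand side does not depend on $\tau$, and it tends to $a^2/d$ as $\eta\to0$.

To bound $D_q(f_\varepsilon)$ from below, define
\[
s(\pm e_i)=\varepsilon_i,\qquad s(0)=-\frac a{(1-a)d}\sum_i\varepsilon_i .
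\]
Then $|s|\le1$ and $\E|s(X_0)|\le2a$. Moreover,
\[
\E[s(X_0)]=0,\qquad \E[s(X_0)X_0]=0,\qquad \E[s(X_0)f_\varepsilon(X_0)]=a .
\]
Since $f_\varepsilon$ is $\sqrt d$-Lipschitz, every affine $\ell$ satisfies $\E[s(X_0)(f_\varepsilon-\ell)(X_0+Z)]\ge a-\eta\sqrt d$. H\"older's inequality now yields, for every $\varepsilon$,
\[
D_q(f_\varepsilon)\ge(1-\eta)^{1/q}\,(a-\eta\sqrt d)\,(2a)^{1/q-1}.
\]
The assumption on $q$ and $c$ allows us to choose $a$ with $c(2a)^{2/q-2}>1/d$. For $\eta$ small enough, $c\min_\varepsilon D_q(f_\varepsilon)^2$ then exceeds the average (\ref{average}). Hence one of the functions $f_\varepsilon$ has the required property.
\end{proof}

On the line, connected and convex sets are the same. In higher dimension, convexity is the relevant hypothesis.

\begin{proposition}\label{nonconvex}
Let $\Omega\subset\R^d$ be a bounded open set whose closure is not convex. Then there is a density, positive on $\Omega$ and zero elsewhere, for which no Stein kernel satisfies (\ref{fathi}) for all $f\in C_c^\infty(\R^d)$.
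\end{proposition}

\begin{proof}
Some segment with endpoints $x_0,x_1\in\Omega$ leaves $\overline\Omega$. Choose orthonormal coordinates $(s,z)\in\R\times\R^{d-1}$ and $r>0$ such that $x_i=(s_i,0)$ with $s_0<-r<r<s_1$, and such that $\{|s|\le r,\ |z|\le r\}$ does not meet $\overline\Omega$. Let $g$ be smooth, with $g''$ supported in $(-r,r)$ and $\int g''=2(s_1-s_0)$. Let $\chi$ be smooth and supported in $\{|z|<r\}$, with $\chi(0)=1$. Put
\[
\Phi(s,z)=\frac{s^2}2-g(s)\chi(z)+\frac K2|z|^2 .
\]
On $\Omega$ we have $\partial_s^2\Phi=1$, and all second derivatives of $g\chi$ are bounded. Hence $\Hess\Phi\ge0$ on $\Omega$ when $K$ is large. On the other hand,
\[
\ip{x_1-x_0}{\nabla\Phi(x_1)-\nabla\Phi(x_0)}=-(s_1-s_0)^2<0 .
\]
Take $\nu$ with a positive density on $\Omega$, so close to $(\delta_{x_0}+\delta_{x_1})/2$ in the weak topology that $\E\ip{X-\mu}{\nabla\Phi(X)}<0$.

Suppose that a Stein kernel $\tau$ satisfies (\ref{fathi}). Apply this inequality to $n^{-1}\psi(x)\sin(n\ip\theta x)$, with $\psi\in C_c^\infty(\R^d)$, and let $n\to\infty$. The Riemann--Lebesgue lemma gives $\E[\psi^2\ip{\tau\theta}\theta]\ge0$. So the symmetric part of $\tau$ is nonnegative $\nu$-almost everywhere. As $\Omega$ is bounded, (\ref{stein}) applies to the partial derivatives of $\Phi$, and
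\[
\E\ip{X-\mu}{\nabla\Phi(X)}=\E\tr(\tau\Hess\Phi)\ge0 .
\]
This is a contradiction.
\end{proof}

\subsection{A weighted Cheeger inequality}

Saumard \cite[Section 3.4]{Sau} asks for an isoperimetric-type inequality whose weight is related to the Stein kernel. The second term of (\ref{J}) provides one.

\begin{proposition}
Under (H), the kernel (\ref{tau}) satisfies, for every admissible $f$,
\[
\E|f(X)-f(m)|\le\E\Big[\big(\tr A\tau A^T\big)^{1/2}\ip{\tau\nabla f}{\nabla f}^{1/2}\Big].
\]
For $d=1$, this reads $\E|X-m|\cdot\E|f(X)-f(m)|\le\E[\tau_\nu|f'|]$.
\end{proposition}

\begin{proof}
By (\ref{acl}) with $x=m$ and the change of variables used for $S_2$,
\[
\E|f(X)-f(m)|\le\int_\Omega|\ip{z-m}{\nabla f(z)}|\,k(z)\,dz .
\]
The integrand equals $(\tr AS_2A^T)^{1/2}\ip{S_2\nabla f}{\nabla f}^{1/2}$, and $S_2\le p\,\tau$.
\end{proof}

\section{Log-concave measures}\label{sec4}

The kernel (\ref{tau}) is designed for generality. For $d\ge2$ it may be unbounded, and it is not constant even when $\nu$ is Gaussian. For log-concave measures, a different kernel has dimension-free properties.

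\begin{theorem}\label{logconcave}
Let $\nu$ have density $e^{-V}$, with $V:\R^d\to\R\cup\{+\infty\}$ convex, and covariance matrix $\Sigma$. Then $\nu$ has a symmetric positive semidefinite Stein kernel $\hat\tau$, with $\E[\hat\tau]=\Sigma$, such that every Lipschitz function $f$ satisfies
\begin{equation}\label{lc}
\var(f)+\frac17\,D_2(f)^2\le\E\ip{\hat\tau\nabla f}{\nabla f}.
\end{equation}
If $V(x)-\ip{\Lambda x}x/2$ is convex for a positive definite matrix $\Lambda$, then $\hat\tau\le\Lambda^{-1}$. In particular, $\hat\tau=\Sigma$ when $\nu$ is Gaussian. If $d=1$, then $\hat\tau=\tau_\nu$.
\end{theorem}

In spectral terms, the Rayleigh quotient of the form $\E\ip{\hat\tau\nabla f}{\nabla f}$ equals $1$ on centered linear functions, and it is at least $8/7$ on functions orthogonal to all affine functions.

The constant in (\ref{lc}) cannot exceed $3/5$. Indeed, for the density $e^{-|x|}/2$ we have $\tau_\nu(x)=1+|x|$. The function $f(x)=x^2$, which can be approximated by truncation, gives $\E[\tau_\nu f'^2]=32$ and $\var(f)=D_2(f)^2=20$.

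We use two known inequalities. The first is a special case of the Brascamp--Lieb inequality \cite{BL}. If $\pi$ has density $e^{-U}$, and $U(x)-\ip{Bx}x/2$ is convex for a positive definite $B$, then every Lipschitz $f$ satisfies
\begin{equation}\label{BL}
\var_\pi(f)\le\int\ip{B^{-1}\nabla f}{\nabla f}\,d\pi .
\end{equation}
The second is due to Letwin \cite[Theorem 1.2]{Let}; see \cite{BKL} for its relation to the work of Chen and Klartag. If $Y$ is log-concave, with mean zero and identity covariance, then every symmetric matrix $M$ satisfies
\begin{equation}\label{letwin}
\var\ip{MY}Y\le8|M|^2 .
\end{equation}

We now recall Eldan's process \cite{Eld}. Let $W$ be a standard Brownian motion in $\R^d$. Consider the random log-concave probability measures $\nu_t=F_t\,\nu$, where $F_t(x)$ is proportional to $\exp(\ip{c_t}x-\ip{B_tx}x/2)$ and
\[
dc_t=C_t^{-1}a_t\,dt+C_t^{-1/2}dW_t,\qquad dB_t=C_t^{-1}dt,\qquad c_0=0,\quad B_0=0 .
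\]
Here $a_t$ and $C_t$ are the mean and covariance matrix of $\nu_t$. Put $\xi_t(x)=C_t^{-1/2}(x-a_t)$. Under $\nu_t$, this vector is log-concave, with mean zero and identity covariance. It\^o's formula gives
\begin{equation}\label{ito}
dF_t(x)=F_t(x)\ip{\xi_t(x)}{dW_t},\qquad d\nu_t(g)=\ip{\nu_t(g\,\xi_t)}{dW_t},
\end{equation}
for every Borel $g$ of polynomial growth, where $\nu_t(g)=\int g\,d\nu_t$. In particular,
\begin{equation}\label{covproc}
da_t=C_t^{1/2}dW_t,\qquad dC_t=C_t^{1/2}\,\nu_t\big(\xi_t\xi_t^T\ip{\xi_t}{dW_t}\big)\,C_t^{1/2}-C_t\,dt .
\end{equation}
Thus $F_t(x)$ and $e^t\ip{C_t\theta}\theta$ are nonnegative local martingales, hence supermartingales.

The solution exists for all times, for the following reason. The coefficients are locally Lipschitz where $B>0$. They are also Lipschitz near $(c,B)=(0,0)$ in $\{B\ge0\}$, since $\nu$ has an exponential moment. The third moments of $\xi_t$ under $\nu_t$ are bounded in terms of $d$, so $\log\det C_t$ has bounded drift and diffusion coefficients by (\ref{covproc}). As $e^t\tr C_t$ is a nonnegative local martingale, neither $C_t$ nor $C_t^{-1}$ blows up in finite time. The same then holds for $a_t$, $c_t$ and $B_t$. Also, $B_t$ is increasing and positive definite for $t>0$.

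The kernel comes from the first of the next two lemmas, and the remainder from the second.

\begin{lemma}\label{monotone}
The matrices $\tau_t(x)=\E[e^tB_t^{-1}F_t(x)]$, $t>0$, are nonincreasing in $t$, and
\[
\int\tau_t\,d\nu\le(1-e^{-t})^{-1}\Sigma .
\]
If $V(x)-\ip{\Lambda x}x/2$ is convex with $\Lambda$ positive definite, then $\tau_t\le(1-e^{-t})^{-1}\Lambda^{-1}$.
\end{lemma}

\begin{proof}
Inequality (\ref{BL}) for linear functions gives $C_t\le B_t^{-1}$, that is, $B_t'\ge B_t$. Hence $e^tB_t^{-1}$ is nonincreasing. For $s\le t$, the supermartingale property of $F(x)$ yields
\[
\tau_t(x)\le\E[e^sB_s^{-1}F_t(x)]\le\tau_s(x).
\]

Let $\pi_t(ds)=e^sds/(e^t-1)$, a probability measure on $[0,t]$. Then $B_t=(e^t-1)\int(e^sC_s)^{-1}\pi_t(ds)$. By operator convexity of the inverse,
\[
(e^t-1)B_t^{-1}\le\int e^sC_s\,\pi_t(ds).
\]
The right-hand side has expectation at most $\Sigma$. Since $\int\tau_t\,d\nu=\E[e^tB_t^{-1}]$, the integral bound follows.

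Under the last assumption, (\ref{BL}) gives $(B_t+\Lambda)'\ge B_t+\Lambda$, so that $B_t\ge(e^t-1)\Lambda$. We conclude using $\E F_t(x)\le1$.
\end{proof}

\begin{lemma}\label{decay}
For every bounded Borel function $f$ and every $t\ge0$,
\[
e^t\,\E\var_{\nu_t}(f)\ge\var_\nu(f)+\frac{1-e^{-7t}}7\,D_2(f)^2 .
\]
\end{lemma}

\begin{proof}
Let $r_t$ be $f$ minus its orthogonal projection onto the affine functions in $L_2(\nu_t)$, and set $R_t=\nu_t(r_t^2)$. The constant $1$ and the coordinates of $\xi_t$ form an orthonormal basis of the affine functions. Therefore
\[
R_t=\var_{\nu_t}(f)-|\nu_t(f\xi_t)|^2,\qquad R_0=D_2(f)^2 .
\]
By (\ref{ito}), the drift of $\var_{\nu_t}(f)$ is $-|\nu_t(f\xi_t)|^2=R_t-\var_{\nu_t}(f)$. All these processes are bounded, so
\begin{equation}\label{deficit}
e^t\,\E\var_{\nu_t}(f)=\var_\nu(f)+\int_0^te^s\,\E R_s\,ds .
\end{equation}

We next compute the drift of $R_t$. Let $\psi(x)=(1,x)\in\R^{d+1}$, and define
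\[
G_t=\nu_t(\psi\psi^T),\qquad b_t=\nu_t(f\psi),\qquad \beta_t=G_t^{-1}b_t .
\]
Then $R_t=\nu_t(f^2)-\ip{G_t^{-1}b_t}{b_t}$, and $\nu_t(f^2)$, $G_t$, $b_t$ are local martingales. The second-order term in the Taylor expansion of $\ip{G^{-1}b}b$ is $|G^{-1/2}(db-dG\,\beta)|^2$. Since $r_t=f-\ip{\beta_t}{\psi}$, equation (\ref{ito}) gives
\[
db_t-dG_t\,\beta_t=\sum_{k=1}^d\nu_t(\psi\,r_t\,\xi_{t,k})\,dW_{t,k}.
\]
The drift of $R_t$ is thus $-\sum_k|G_t^{-1/2}\nu_t(\psi\,r_t\,\xi_{t,k})|^2$. The $k$-th term of this sum is the squared norm of the projection of $r_t\xi_{t,k}$ onto the affine functions in $L_2(\nu_t)$. We compute it in the orthonormal basis above. As $\nu_t(r_t\xi_t)=0$, the drift equals $-|K_t|^2$, where $K_t=\nu_t(r_t\,\xi_t\xi_t^T)$.

Now $\nu_t(r_t)=0$, so the Cauchy--Schwarz inequality and (\ref{letwin}) give
\[
|K_t|^2=\nu_t\big(r_t\ip{K_t\xi_t}{\xi_t}\big)\le\sqrt{8R_t}\,|K_t| .
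\]
Hence $|K_t|^2\le8R_t$, and $e^{8t}R_t$ is a local submartingale. It is bounded on bounded time intervals, so $\E R_t\ge e^{-8t}R_0$. Inserting this bound in (\ref{deficit}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logconcave}]
Let $\hat\tau=\lim_{t\to\infty}\tau_t$. By Lemma \ref{monotone}, this limit exists $\nu$-almost everywhere, is positive semidefinite, and satisfies $\E[\hat\tau]\le\Sigma$. The same lemma gives the bound $\hat\tau\le\Lambda^{-1}$.

For $f$ bounded and Lipschitz, (\ref{BL}) applied to $\nu_t$ and Fubini's theorem give
\[
e^t\,\E\var_{\nu_t}(f)\le\int\ip{\tau_t\nabla f}{\nabla f}\,d\nu .
\]
We combine this with Lemma \ref{decay} and let $t\to\infty$. Dominated convergence applies, because $\tau_t\le\tau_1$ for $t\geq1$ and $\tau_1$ is integrable. This proves (\ref{lc}) for bounded $f$. For general Lipschitz $f$, we apply it to $(f\wedge n)\vee(-n)$ and let $n\to\infty$.

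The Stein identity now follows by an argument from \cite{CTZ}. By (\ref{lc}), the symmetric bilinear form
\[
Q(f,g)=\E\ip{\hat\tau\nabla f}{\nabla g}-\cov(f,g)
\]
is nonnegative on Lipschitz functions. Since $\E[\hat\tau]\le\Sigma$, we have $Q(\ell,\ell)=0$ for every linear $\ell$, and so $\E[\hat\tau]=\Sigma$. The Cauchy--Schwarz inequality for $Q$ then gives $Q(\ell,f)=0$. This is (\ref{stein}) for every Lipschitz test function.

If $\nu$ is Gaussian, then $\hat\tau\le\Sigma$ and $\E[\hat\tau]=\Sigma$, which forces $\hat\tau=\Sigma$. If $d=1$, testing the Stein identity on Lipschitz approximations of $\mathbf 1_{(z,\infty)}$ gives (\ref{tau1}).
\end{proof}

\end{document}
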